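\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\PP}{\mathcal P}
\newcommand{\CC}{\mathcal C}
\newcommand{\HH}{\mathcal H^{N-1}}
\newcommand{\ee}{\mathfrak e}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Copolymer-homopolymer blends: isotropic surface tension\\ and the shape of macrodomains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the large-mass shape of minimisers of the sharp-interface Ohta-Kawasaki energy for a blend of diblock copolymer and homopolymer, in all dimensions $N\geq3$ and for all positive surface tensions. After subtraction of the bulk term, the energy Gamma-converges to a multiple of the Euclidean perimeter of the copolymer region. The limit is isotropic although the copolymer is lamellar, and the orientation of the lamellae can be prescribed freely at no cost. It follows that the minimal energy has a two-term expansion and that optimal macrodomains converge to a ball.

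We also establish an anchoring transition. Above a threshold in the surface tensions one block wraps the macrodomain and the layers are parallel to its boundary. For a nearly neutral homopolymer both blocks reach the boundary, and large minimisers are asymptotically round but not spherically symmetric.\\[2\jot]
\textbf{Keywords:} copolymer-homopolymer blends, Ohta-Kawasaki energy, Gamma-convergence, surface tension, focal conic domains\\[2\jot]
\textit{Mathematics Subject Classification (2020):} 49J45, 49Q20, 82D60
\end{abstract}

\section{Introduction}
\subsection{Microdomains and macrodomains}

The subject of this paper is the energy
\begin{equation}\label{eq:F}
F_1(u,v)=c_0\int_{\R^N}|\nabla(u+v)|+c_u\int_{\R^N}|\nabla u|+c_v\int_{\R^N}|\nabla v|+\|u-v\|_{H^{-1}(\R^N)}^2,
\end{equation}
with $c_0,c_u,c_v\geq0$, on the set
\[
K_1=\Big\{(u,v)\in BV(\R^N;\{0,1\})^2:\ uv=0,\ \int u=\int v\Big\}.
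\]
It is a sharp-interface form of the Ohta-Kawasaki model \cite{OK,CR}. The functions $u$ and $v$ mark the two blocks U and V of a diblock copolymer, and a homopolymer (the phase 0) fills the rest of space. We call $M=\int u$ the \emph{mass} and $\Omega=\{u+v=1\}$ the \emph{macrodomain}. The interfaces $S_{u0}$, $S_{v0}$, $S_{uv}$ between the three phases carry the surface tensions
\[
d_{u0}=c_u+c_0,\qquad d_{v0}=c_v+c_0,\qquad d_{uv}=c_u+c_v .
\]

Van Gennip and Peletier \cite{vGP} solved the minimisation problem on the line. For large mass the macrodomain consists of alternating U- and V-layers, the \emph{microdomains}. Their width tends to $2m_0$ and the energy per unit mass tends to $e_*$, where
\[
m_0=(3d_{uv}/4)^{1/3},\qquad e_*=(9/2)^{1/3}d_{uv}^{2/3}.
\]
In higher dimensions they obtained bounds that are linear in $M$, and they left the morphology open. They asked which shapes macrodomains take, how the shape is coupled to the microdomains, how lamellae align with the homopolymer interface, and what defects such as chevrons cost. These are questions about the energy at order $M^{(N-1)/N}$.

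A lamellar material has a distinguished direction. One would therefore expect an orientation-dependent surface tension and a non-spherical Wulff shape, and elongated striped particles are indeed observed at moderate sizes \cite{Jang}. We show that this picture fails at large mass.

\subsection{Results: the shape of macrodomains}

Throughout the paper, $N\geq3$ and $d_{u0},d_{v0},d_{uv}>0$.

\subsubsection{An isotropic limit}
There is a constant $\sigma>0$ such that, with respect to convergence of $\Omega/R$ to a set $A$,
\begin{equation}\label{eq:Gamma}
R^{1-N}\Big(F_1(u,v)-e_*\int u\Big)\ \stackrel{\Gamma}{\longrightarrow}\ \sigma\Per(A)\qquad\text{as }R\to\infty
\end{equation}
(Theorems~\ref{th:lower} and~\ref{th:upper}). Moreover, one may divide $A$ into finitely many grains, prescribe any lamellar orientation in each, and still attain the value $\sigma\Per(A)$. At this order the micro- and macrodomain geometries are therefore not coupled at all.

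\subsubsection{Minimisers are round}
Let $I(M)$ be the perimeter of the ball of volume $2M$. We prove that
\begin{equation}\label{eq:expansion}
E(M):=\inf\Big\{F_1(u,v):(u,v)\in K_1,\ \int u=M\Big\}=e_*M+(\sigma+o(1))\,I(M)
\end{equation}
as $M\to\infty$. Whenever a sequence attains this value up to $o(I(M))$, its macrodomains converge to a ball after rescaling and translation (Theorem~\ref{th:ball}).

\subsubsection{The construction}
The difficult half of \eqref{eq:Gamma} is the upper bound. The constant $\sigma$ is the cost of an optimal boundary layer whose structure is in general unknown, and this layer has to be attached to a given bulk at no cost. We first replace the $H^{-1}$-term by a local penalised energy, which allows cutting and pasting (Lemma~\ref{lem:repair}). We then remove chevron walls by means of focal conic domains (Proposition~\ref{prop:walls}). This gives nearly free transition layers from lamellae of any orientation to a standard boundary state (Lemma~\ref{lem:adapter}). Finally, a random cut through the unknown boundary layer meets almost exact lamellae nearly everywhere, so that transition layers can be attached to it cell by cell (Proposition~\ref{prop:tile}).

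\subsection{Results: the copolymer-homopolymer interface}

Although the bulk orientation is free, the structure at the interface is not. For given $d_{uv}$ and $d_{v0}$ there is a threshold $d_*$, with
\begin{equation}\label{eq:threshold}
d_{v0}+\frac{48}{\pi^5}\,d_{uv}\ \leq\ d_*\ \leq\ d_{v0}+d_{uv}-\min\Big\{\frac23d_{v0},\frac1{12}d_{uv}\Big\},
\end{equation}
that separates two regimes (Theorem~\ref{th:anchoring}). If $d_{u0}>d_*$, then $\sigma=d_{v0}$, the macrodomain is wrapped in V, and the layers are parallel to its boundary. If $d_{u0}<d_*$, then U touches the homopolymer on an area of order $I(M)$. When $|d_{u0}-d_{v0}|<48\pi^{-5}d_{uv}$ both blocks do so, and all spherically symmetric configurations (`onions') miss the minimum by a positive multiple of $I(M)$ (Corollary~\ref{cor:onion}).

\subsection{Related work: lamellae and focal conics}

Bonacini and Kn\"upfer \cite{BK} studied existence, regularity and the small-mass shape of minimisers for blends, and proved uniform bounds on their potential. The degenerate case $d_{v0}=0$, in which membranes form, is investigated in \cite{DSX}. For the pure melt $u+v\equiv1$, Alberti, Choksi and Otto \cite{ACO} showed that the energy is uniformly distributed. We share with them the description of the $H^{-1}$-term by a flux, but the boundary errors that they can afford are of exactly the order studied here.

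Reggiani \cite{Reg1,Reg2} recently proved that lamellae are the global minimisers of the symmetric melt in compatible boxes. The calibration of \cite{Reg2} is our starting point: Lemma~\ref{lem:identity} is a local version of it that allows for the third phase. That lemma implies the bound $F_1\geq e_*M$ suggested in \cite{vGP}. Our contribution is the next order.

That focal conic domains relax the surface anisotropy of smectic liquid crystals is an idea from physics, see Fournier and Durand \cite{FD}. Their use in filling tilt grain boundaries is described by Kl\'eman and Lavrentovich \cite{KL}. Appendix~\ref{app} gives a compactly supported version of this classical geometry.

\section{Preliminary definitions}
\subsection{Problem setting}

Measuring lengths in units of $m_0$ divides the $c_i$ by $m_0^3$ and $F_1$ by $m_0^{N+2}$. We therefore assume from now on that
\[
d_{uv}=\tfrac43,\qquad m_0=1,\qquad e_*=2 .
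\]
The constant $\sigma$ scales like the $d_{kl}$, so \eqref{eq:Gamma}--\eqref{eq:threshold} follow in general.

We describe $(u,v)$ by $\rho=u-v$ and put $\Omega=\{\rho\neq0\}$ and $Z=\{\rho=0\}$. The interfacial energy is the measure $\PP=c_0|D(u+v)|+c_u|Du|+c_v|Dv|$, which has density $d_{kl}$ on $S_{kl}$.

\begin{definition}
A \emph{state} is a pair $w=(\rho,p)$ with $\rho\in BV_{\rm loc}(\R^N;\{-1,0,1\})$ and $p=-\nabla\phi$, where $-\Delta\phi=\rho$. Its excess energy is the signed measure
\[
\ee=\PP+(|p|^2-|\rho|)\,dx .
\]
A \emph{configuration} is a state in which $\rho\in BV(\R^N)$ and $\phi$ is the Newtonian potential of $\rho$. We then write $\E(\rho)=\ee(\R^N)$. A configuration is \emph{neutral} if $\int\rho=0$.
\end{definition}

Neutral configurations correspond to elements of $K_1$, and for them $\E=F_1-e_*M$. Since $N\geq3$, every configuration has $p\in H^1(\R^N)$. For every state, interior elliptic estimates give
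\begin{equation}\label{eq:elliptic}
\|p\|_{W^{1,m}(B_K(x))}\leq C_{m,K}\big(1+\|p\|_{L^2(B_{2K}(x))}\big),\qquad m<\infty .
\end{equation}
In particular $p$ is continuous.

Let $S$ be the $4$-periodic function that equals $1$ on $(-1,1)$ and $-1$ on $(1,3)$, and set
\[
T(t)=\int_0^tS,\qquad j=S\,\big(T-\tfrac13T^3\big).
\]
The functions $T$ and $j$ are odd and $4$-periodic, and
\begin{equation}\label{eq:j}
j'=1-T^2-\tfrac43\textstyle\sum_{i\text{ odd}}\delta_i .
\end{equation}
The \emph{lamellar states} are $w_{n,t}(x)=\big(S(n\cdot x+t),\,T(n\cdot x+t)\,n\big)$, with $|n|=1$ and $t\in\R$. The \emph{empty state} is $w=0$. A vector field of the form $f(n\cdot x)\,n$ is called \emph{planar}. Constants $c,C>0$ may depend on $N$ and the $d_{kl}$.

\subsection{A local form of the excess energy}

For a state put $r=|p|$ and $H=\nabla p$. Where $r>0$ we use an orthonormal basis with first vector $p/r$ to write
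\[
H=\begin{pmatrix}H_{11}&\zeta^T\\ \zeta&H'\end{pmatrix},\qquad \tau=\tr H'=\rho-H_{11}.
\]
Define functions of $r$ by
\[
(\beta,\alpha,\gamma,\eta)=\begin{cases}
\big(\frac12(3-r^2),\ \frac14r^2,\ r^2,\ \frac34r^2\big)&r\leq1,\\[\jot]
\big(r^{-1},\ r^{-1}-\frac34r^{-2},\ r^{-1},\ \frac34r^{-2}\big)&r\geq1 .
\end{cases}
\]
They satisfy $(r\beta)'=\beta-\gamma=\frac32(1-r^2)_+$ and $(r\alpha)'=\gamma-\alpha=\eta$. The fields $X=\beta p$ and $Y=\alpha p$ are $C^1$ functions of $p$, with $|X|,|Y|\leq1$. Set
\[
q=\eta\tau^2+\gamma|\zeta|^2+\alpha|H'|^2,
\]
with $q=\gamma\tau=0$ where $r=0$. Finally let
\[
s_0=\tfrac34(c_v-c_u)\in[-1,1],\qquad s=\rho+s_0\one_Z,\qquad J=\tfrac23(sX-\rho Y+HY).
\]
Comparing the three types of interface shows that $\PP=c_0|D\one_\Omega|+\frac23|Ds|$. In the state $w_{n,t}$ we have $J=j(n\cdot x+t)\,n$.

\begin{lemma}[cf.\ \cite{Reg2}]\label{lem:identity}
For every state, the \emph{defect} $\mu:=\ee+\Div J$ is the measure
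\begin{equation}\label{eq:mu}
\mu=\PP+\tfrac23X\cdot Ds+\Big[(r^2-1)_+\one_\Omega+\tfrac23q+\big(r^2+\tfrac23s_0\gamma\tau\big)\one_Z\Big]dx,
\end{equation}
and
\begin{equation}\label{eq:mulow}
\mu\geq(1-|X|)\PP+\Big[(r^2-1)_+\one_\Omega+\tfrac13q+\tfrac59r^2\one_Z\Big]dx\geq0 .
\end{equation}
For a configuration, $\mu(\R^N)=\E(\rho)+s_0\int\rho$.
\end{lemma}

\begin{proof}
The chain rule gives $\Div X=\frac32(1-r^2)_+\rho+\gamma\tau$. Hence
\[
\Div(sX)=X\cdot Ds+\tfrac32(1-r^2)_+\one_\Omega+\gamma\rho\tau+s_0\gamma\tau\one_Z .
\]
Since $\Div H=\nabla\rho$, we also have $\Div(\rho Y-HY)=\rho\Div Y-\tr(H\nabla Y)$; this passes from smooth fields to $H^1_{\rm loc}$ by mollification. The right-hand side equals
\[
(H_{11}+\tau)(\eta H_{11}+\alpha\tau)-\eta H_{11}^2-\gamma|\zeta|^2-\alpha|H'|^2=\gamma\rho\tau-q .
\]
Subtracting the two identities gives \eqref{eq:mu}. From $\gamma^2\leq\frac43r^2\eta$ we get $\frac23|\gamma\tau|\leq\frac13\eta\tau^2+\frac49r^2$, and \eqref{eq:mulow} follows.

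For a configuration, $|J-s_0p|\leq C(\one_\Omega+r^2+r|H|)$ is integrable. Testing the identity $\Div(J-s_0p)=\mu-\ee-s_0\rho$ with expanding cutoff functions proves the last statement.
\end{proof}

The lemma does not use the positivity of $d_{u0}$ and $d_{v0}$. We write $\mu'$ for the defect of the same state with respect to the coefficients $(c_0,c_u,c_v)=(0,\frac43,0)$.

\subsection{The effective surface tension}

Let $Q=(-\frac12,\frac12)^N$ and $Q^\pm=Q\cap\{\pm x_N>0\}$.

\begin{definition}\label{def:sigma}
The constant $\sigma$ is the infimum of $\liminf_kR_k^{1-N}\mu_k(R_kQ)$ over all sequences $R_k\to\infty$ and all states $w_k$ such that $|\rho_k|(R_k\,\cdot)\to\one_{Q^-}$ in $L^1(Q)$.
\end{definition}

No lamellar orientation is imposed in this definition. Parallel and orthogonal lamellae give the following bounds.

\begin{lemma}\label{lem:explicit}
$\sigma\leq\min\big\{d_{u0},\ d_{v0},\ \frac12(d_{u0}+d_{v0})-24\pi^{-5}d_{uv}\big\}$.
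\end{lemma}

\begin{proof}
For $t=0$ and $t=2$ the pair $w_{e_N,t}\one_{\{x_N<0\}}$ is a state. By \eqref{eq:mu} its defect is concentrated on $\{x_N=0\}$, with density $d_{u0}$ and $d_{v0}$ respectively.

Next take $\rho=S(x_1)\one_{\{x_N<0\}}$. We have $S(t)=\sum_{i\geq1\text{ odd}}a_i\cos k_it$, with $|a_i|=4/(\pi i)$ and $k_i=\pi i/2$. A potential is
\[
\phi=\sum_i\frac{a_i}{k_i^2}\,g_i(x_N)\cos k_ix_1,\qquad
g_i(z)=\begin{cases}1-\frac12e^{k_iz}&z<0,\\ \frac12e^{-k_iz}&z>0 .\end{cases}
\]
Here $J\cdot e_N\to0$ as $x_N\to\pm\infty$, and exact lamellae have zero mean excess energy. The total defect per unit area is therefore
\[
\frac{d_{u0}+d_{v0}}2+\sum_i\frac{a_i^2}{2k_i^4}\int_\R\big(g_i'^2+k_i^2g_i^2-k_i^2\one_{\{z<0\}}\big)dz
=\frac{d_{u0}+d_{v0}}2-\sum_i\frac{a_i^2}{4k_i^3}.
\]
The first term of the last sum is $32\pi^{-5}=24\pi^{-5}d_{uv}$.
\end{proof}

\section{Lower bound}
\subsection{States of small defect}

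\begin{lemma}\label{lem:rigid}
Let $w_k$ be states.
\begin{enumerate}
\item If $\mu_k$ or $\mu_k'$ tends to zero on every ball, then a subsequence of $p_k$ converges locally uniformly to a planar field.
\item If $\mu_k$ tends to zero on every ball, then a subsequence of $w_k$ converges to a lamellar state or to the empty state. The convergence is locally uniform for $p_k$, and in $L^1_{\rm loc}$ for $\rho_k$ and $J_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. By \eqref{eq:mulow}, $(r_k^2-1)_+$ and $q_k$ tend to zero in $L^1_{\rm loc}$. By \eqref{eq:elliptic}, a subsequence of $p_k$ converges locally uniformly, and weakly in $H^1_{\rm loc}$, to a gradient field $p$ with $|p|\leq1$. Since
\[
q_k\geq\alpha(r_k)\,r_k^2\,|\nabla(p_k/r_k)|^2,
\]
the direction $p/|p|$ is a constant $n$ on each component $O$ of $\{p\neq0\}$. Symmetry of $\nabla p$ shows that $\nabla|p|$ is parallel to $n$ in $O$. By continuity of $|p|$, the set $O$ is a union of complete hyperplanes orthogonal to $n$, and $p$ is constant on each of them. Disjoint hyperplanes are parallel, so $p=f(n\cdot x)\,n$ on $\R^N$.

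2. For every test function $\chi$, the sequence $\int\chi\,d\ee_k=\int\chi\,d\mu_k+\int J_k\cdot\nabla\chi$ is bounded. All $d_{kl}$ are positive, so $\rho_k$ is bounded in $BV_{\rm loc}$, and a subsequence converges in $L^2_{\rm loc}$ to $\rho=f'(n\cdot x)$. Interior estimates for $p_k-p$ give $H_k\to H$ and $J_k\to J$ in $L^2_{\rm loc}$. By lower semicontinuity of $\PP$, the limit state has $\mu=0$.

Thus $f$ is piecewise affine with slopes in $\{-1,0,1\}$, and $|f|\leq1$. By \eqref{eq:mulow} the slope can change only where $|f|=1$, and it can be zero only where $f=0$. Hence $f\equiv0$ or $f=T(\cdot+t)$.
\end{proof}

Call a point $x$ \emph{$(K,\delta)$-good} for $w$ if there is a lamellar or empty state $\bar w$ with
\[
\sup_{B_K(x)}|p-\bar p|+\int_{B_K(x)}\big(|\rho-\bar\rho|+|J-\bar J|\big)\leq\delta,
\]
and \emph{bad} otherwise. Lemma~\ref{lem:rigid} and an argument by contradiction give the following.

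\begin{corol}\label{cor:bad}
For all $K,\delta>0$ there are $K',\delta'>0$ such that $\mu(B_{K'}(x))\geq\delta'$ at every bad point $x$ of every state.
\end{corol}

\subsection{Compactness and lower semicontinuity}

\begin{lemma}\label{lem:cubes}
For a neutral configuration, let $\hat\Omega$ be the union of the cubes $z+Q$, $z\in\Z^N$, with $|\Omega\cap(z+Q)|>\frac12$. Then $\Per(\hat\Omega)\leq C\E$, and $|\Omega\triangle\hat\Omega|\leq\delta|\hat\Omega|+C_\delta\E$ for all $0<\delta\leq\frac14$.
\end{lemma}

\begin{proof}
Take $K=3\sqrt N$. At most $C_\delta\E$ lattice points are bad. If $z$ is good, then the cube $z+Q$ and its neighbours lie either all in $\hat\Omega$ or all outside it. With $\delta=\frac14$ this gives the perimeter bound.

If $z$ is good and $\bar w$ is lamellar, then $|(z+Q)\setminus\Omega|\leq\delta$. If $\bar w$ is empty, then $|X|\leq\frac38$ on the cube, and \eqref{eq:mulow} and the relative isoperimetric inequality give $|\Omega\cap(z+Q)|\leq C\mu(z+Q)$. Summing over $z$ completes the proof.
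\end{proof}

\begin{theorem}\label{th:lower}
Let $R_k\to\infty$, and let $\rho_k$ be neutral configurations with $\E(\rho_k)=O(R_k^{N-1})$. Then a subsequence of $\Omega_k/R_k$ converges in $L^1_{\rm loc}$ to a set of finite perimeter. If $\Omega_k/R_k\to A$ in $L^1_{\rm loc}$, then for every open set $D$
\[
\liminf_kR_k^{1-N}\mu_k(R_kD)\geq\sigma\Per(A;D).
\]
In particular $\liminf_kR_k^{1-N}\E(\rho_k)\geq\sigma\Per(A)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:cubes} and the isoperimetric inequality, the sets $\hat\Omega_k/R_k$ have bounded perimeter and volume, and $|\Omega_k\triangle\hat\Omega_k|=o(R_k^N)$. This gives compactness.

For the inequality we use the blow-up method \cite{FM}. Pass to a subsequence that realises the lower limit and along which $R_k^{1-N}\mu_k(R_k\,\cdot)$ converges weakly-$*$ to a measure $\lambda$. At $\HH$-almost every point $x$ of the reduced boundary of $A$,
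\[
\frac{d\lambda}{d|D\one_A|}(x)=\lim_{t\downarrow0}t^{1-N}\lambda(x+t\overline{Q_x}),
\]
where $Q_x$ is the image of $Q$ under a rotation that takes $e_N$ to the outer normal of $A$ at $x$; see \cite{AFP}. Moreover $(A-x)/t$ converges to a half-space. Take $t_i\to0$, and then $k_i$ growing sufficiently fast. After a rigid motion, the states $w_{k_i}$ with the scales $t_iR_{k_i}$ are admissible in Definition~\ref{def:sigma}. Hence the derivative above is at least $\sigma$, and $\lambda(D)\geq\sigma\Per(A;D)$.
\end{proof}

\section{Upper bound}

This section is devoted to the following result.

\begin{theorem}\label{th:upper}
Let $A$ have finite perimeter and $0<|A|<\infty$. Let $A_1,\dots,A_l$ be a measurable partition of $A$, let $n_1,\dots,n_l$ be unit vectors, and let $R_k\to\infty$. Then there are neutral configurations $\rho_k$ of mass $\frac12|A|R_k^N$ such that
\[
R_k^{-N}\int\Big|\rho_k(x)-\sum_i\one_{R_kA_i}(x)\,S(n_i\cdot x)\Big|\,dx\to0
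\qquad\text{and}\qquad R_k^{1-N}\E(\rho_k)\to\sigma\Per(A).
\]
\end{theorem}

The first limit implies that $\Omega_k/R_k\to A$ in $L^1$. Theorems~\ref{th:lower} and~\ref{th:upper} together therefore prove \eqref{eq:Gamma}.

\subsection{A penalised energy}

A \emph{trial pair} on an open set $D$ is a bounded function $w=(\rho,b)\in BV(D;\{-1,0,1\}\times\R^N)$. No equation is imposed on $b$. For a constant $\Lambda$ we set
\[
\G(w;D)=\PP(D)+\int_D\big(|b|^2-|\rho|\big)+2\Lambda\,|\Div b-\rho|(D).
\]
For the restriction of a state, $\G=\ee$. If $\Lambda$ is large, nothing is gained by violating the equation.

\begin{lemma}\label{lem:repair}
There is a $\Lambda$ with the following property. If $w=(\rho,b)$ is a trial pair on $\R^N$ that vanishes outside $B_R$, with $R\geq1$, then there is a configuration $\tilde\rho$ that vanishes outside $B_R$ and satisfies
\[
\E(\tilde\rho)\leq\G(w;\R^N),\qquad\Big|\int\tilde\rho\,\Big|\leq CR^{N-2},\qquad
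|\{\tilde\rho\neq\rho\}|\leq|B_1|\,\big(\G(w;\R^N)+CR^{N-2}\big).
\]
\end{lemma}

\begin{proof}
Define
\[
\mathcal N(\rho)=\max\Big\{2\int\rho\psi-\int|\nabla\psi|^2:\ \psi\in\dot H^1(\R^N),\ |\psi|\leq\Lambda\Big\}
\]
and $\E_\Lambda(\rho)=\PP(\R^N)+\mathcal N(\rho)-\int|\rho|$. The maximiser $\psi$ solves an obstacle problem with constant obstacles. The Lewy-Stampacchia inequality \cite{Tro} states that $\min(\rho,0)\leq-\Delta\psi\leq\max(\rho,0)$. So $\psi$ is $C^1$, is harmonic outside $\overline{B_R}$, and tends to zero at infinity. An integration by parts gives $2\int\rho\psi\leq-2\int b\cdot\nabla\psi+2\Lambda|\Div b-\rho|(\R^N)$, and hence $\E_\Lambda(\rho)\leq\G(w;\R^N)$.

Suppose that $\psi(x_0)=\Lambda$. Then $x_0\in\overline{B_R}$ by the maximum principle. Harnack's inequality for $\Lambda-\psi$ gives $\psi\geq\Lambda-C$ on $B_1(x_0)$; the constants in this paragraph and the next do not depend on $\Lambda$. For $\Lambda>C$ the lower obstacle is inactive on $B_1(x_0)$, so $\Delta\psi\geq-\rho$ there. Let $G>0$ be the Green's function of $B_1(x_0)$ with pole $x_0$, and let $D=B_1(x_0)\cap B_R$. Since $x_0$ is a maximum point,
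\[
0\geq\int_{B_1(x_0)}G\,\Delta\psi\geq-\int_DG\rho .
\]
Thus $\int_DG(\rho+1)\geq\int_DG\geq c$. As $G$ is integrable and $0\leq\rho+1\leq2$, we conclude that $\int_D(\rho+1)\geq c'>0$.

Let $\rho'=-1$ on $D$ and $\rho'=\rho$ elsewhere. Every admissible $\psi'$ satisfies
\[
2\int\rho\psi'-\int|\nabla\psi'|^2\leq\mathcal N(\rho)-\int|\nabla(\psi'-\psi)|^2 .
\]
It follows that
\[
\mathcal N(\rho')\leq\mathcal N(\rho)+2\int(\rho'-\rho)\psi+\|\rho'-\rho\|_{H^{-1}}^2\leq\mathcal N(\rho)-2c'(\Lambda-C)+C .
\]
The interfacial energy grows by at most $C$, and $\int|\rho|$ does not decrease. For large $\Lambda$, therefore, $\E_\Lambda(\rho')\leq\E_\Lambda(\rho)-1$. The case $\psi(x_0)=-\Lambda$ is symmetric.

We repeat this step as long as the maximiser touches an obstacle. Since $\E_\Lambda\geq-|B_R|$, the process stops at some $\tilde\rho$. Its maximiser is the Newtonian potential, so $\E(\tilde\rho)=\E_\Lambda(\tilde\rho)$. The maximum principle gives $|\psi(x)|\leq\Lambda(R/|x|)^{N-2}$, and hence $|\int\tilde\rho|\leq CR^{N-2}$. Now $\E(\tilde\rho)\geq-CR^{N-2}$ by Lemma~\ref{lem:identity}, so the number of steps is at most $\G(w;\R^N)+CR^{N-2}$.
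\end{proof}

We fix this $\Lambda$ and put $C_1=2\Lambda+\max d_{kl}$. A jump of $w$ across a hyperplane contributes at most $C_1|w^+-w^-|$ per unit area to $\G$. For a bounded open convex polytope $P$ and a datum $f\in L^1(\partial P;\R^{1+N})$ we define the \emph{cost}
\[
\CC(P,f)=\inf_w\Big\{\G(w;P)+C_1\int_{\partial P}|w-f|\,d\HH\Big\}.
\]
It is at least $-|P|$, and it is $C_1$-Lipschitz in $f$. By the triangle inequality, costs are subadditive when polytopes are glued along faces on which their data agree. Where the data differ we pay $C_1$ times the integral of the difference. Our standard datum is
\[
w_U=(1,0),
\]
the value of a lamellar state in the middle of a U-layer.

\subsection{Removal of walls}

Let $P$ be a polytope as above. Let $\Phi$ be the minimum of finitely many affine functions on $\R^N$ with gradients of length one. The set $W$ where $\Phi$ is not differentiable consists of flat \emph{walls}. We assume that
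\begin{equation}\label{eq:generic}
\HH(W\cap\partial P)=0,\quad\text{and $\Phi$ is not a nonzero constant on any open part of $\partial P$.}
\end{equation}
Put $\Phi_R=R\Phi(\cdot/R)$ and $w_R=(S(\Phi_R),T(\Phi_R)\nabla\Phi_R)$. This is a lamellar pattern with chevrons along $RW$.

\begin{prop}\label{prop:walls}
As $R\to\infty$, there are trial pairs $\tilde w_R$ on $RP$ with $\int_{RP}|\tilde w_R-w_R|=o(R^N)$ and
\begin{equation}\label{eq:walls}
\G(\tilde w_R;RP)+C_1\int_{\partial(RP)}|\tilde w_R-w_R|\leq-\int_{\partial(RP)}j(\Phi_R)\,\partial_\nu\Phi_R+o(R^{N-1}).
\end{equation}
\end{prop}

The proof rests on the following geometric fact, which is established in Appendix~\ref{app}.

\begin{lemma}\label{lem:focal}
For every $\e>0$ there is a Lipschitz function $\tilde\Phi$ on $\R^N$ that equals $\Phi$ outside a compact subset of $P$ of volume less than $\e$, such that $m=\nabla\tilde\Phi$ belongs to $BV_{\rm loc}$, $|m|=1$ almost everywhere, and
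\[
\int_{\mathcal J_m\cap\overline P}|m^+-m^-|^2\,d\HH<\e .
\]
Here $\mathcal J_m$ is the jump set of $m$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:walls}]
Fix $0<\e<1$ and take $\tilde\Phi$ from the lemma. In this proof $C$ may depend on $P$ and $\Phi$, but not on $\e$. Let $\tilde\Phi_R=R\tilde\Phi(\cdot/R)$, $m_R=\nabla\tilde\Phi_R$, and
\[
\omega(x)=\int_{B_1(x)}\int_{B_1(x)}|m_R(y)-m_R(y')|^2\,dy\,dy' .
\]
We claim that
\begin{equation}\label{eq:omega}
\limsup_{R\to\infty}R^{1-N}\int_{RP}\omega\leq C\e .
\end{equation}
Indeed (cf.\ \cite{Pol}), a function $f$ of bounded variation in one variable satisfies
\[
h^{-1}\int|f(t+h)-f(t)|^2\,dt\leq(|Df|\otimes|Df|)\big(\{|t-t'|\leq h\}\big).
\]
As $h\downarrow0$ the right-hand side tends to the sum of the squared jumps. The left-hand side is at most $2\|f\|_\infty$ times the variation. Slicing $m$ along lines \cite[Section 3.11]{AFP} in a small neighbourhood of $\overline P$, and using dominated convergence, we obtain \eqref{eq:omega}.

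Let $\kappa$ be a radial mollifier supported in $B_1$, and set $\Psi=\kappa*\tilde\Phi_R+t$ with $0<t<\sqrt\e$. Because $|m_R|=1$,
\[
1-|\nabla\Psi(x)|^2=\frac12\iint\kappa(x-y)\kappa(x-y')\,|m_R(y)-m_R(y')|^2\,dy\,dy' .
\]
So $1-|\nabla\Psi|^2$ and its Laplacian are $O(\omega)$. We also have $|\nabla^2\Psi|^2\leq C\omega\leq C$, and therefore
\[
\Div(\Delta\Psi\,\nabla\Psi)=(\Delta\Psi)^2-|\nabla^2\Psi|^2+\tfrac12\Delta|\nabla\Psi|^2=O(\omega).
\]
Choose periodic functions $T_1$ and $T_2$ with $T_1'=T$ and $T_2'=j-2TT_1$. Define $\tilde w_R=(\rho,b)$ by
\[
\rho=S(\Psi),\qquad b=\big(T(\Psi)-T_1(\Psi)\Delta\Psi\big)\nabla\Psi .
\]
For almost every $t$ the interface $\Sigma=\{\Psi\in2\Z+1\}$ is a smooth hypersurface that meets $\partial(RP)$ in a null set. Omitting the argument $\Psi$, we find
\begin{align*}
\Div b-\rho&=O(\omega),\\
|b|^2-|\rho|&=T^2-1-2TT_1\Delta\Psi+O(\omega),\\
\Div\big((j-T_2\Delta\Psi)\nabla\Psi\big)&=1-T^2+2TT_1\Delta\Psi+O(\omega)-\tfrac43|\nabla\Psi|\,\HH|_\Sigma,
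\end{align*}
where the last line uses \eqref{eq:j}. Hence
\[
\G(\tilde w_R;RP)+\int_{\partial(RP)}(j-T_2\Delta\Psi)\,\partial_\nu\Psi\leq C\int_{RP}\omega+C\int_{\Sigma\cap RP}\omega\,d\HH .
\]
By the coarea formula we can choose $t$ so that the last integral is at most $\e^{-1/2}\int_{RP}\omega$. The right-hand side is then at most $C\sqrt\e\,R^{N-1}$ for large $R$.

Outside a subset of $\partial(RP)$ of area $o(R^{N-1})$, we have $\Psi=\Phi_R+t$, $\nabla\Psi=\nabla\Phi_R$ and $\Delta\Psi=0$. There $|\tilde w_R-w_R|+|j(\Psi)-j(\Phi_R)|\leq C\sqrt\e$, unless $\Phi_R$ is within $\sqrt\e$ of an odd integer. By \eqref{eq:generic} the latter happens on an area of at most $C\sqrt\e\,R^{N-1}$. This proves \eqref{eq:walls} with error $C\sqrt\e\,R^{N-1}$. In the same way $\int_{RP}|\tilde w_R-w_R|\leq C\sqrt\e\,R^N$ for large $R$. It remains to let $\e\to0$ slowly with $R$.
\end{proof}

The distance to $\partial P$ is, on $P$, a function $\Phi$ of the required type. It vanishes on $\partial P$, and so
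\begin{equation}\label{eq:brick}
\CC(RP,w_U)\leq o(R^{N-1})\qquad\text{for every convex polytope }P .
\end{equation}

\subsection{Transition layers}

For $L,h>0$ let $B=(0,L)^{N-1}\times(-h,0)$. Given a state $w$, let $f$ be the upper trace of $w$ on the top face of $B$, the constant $w_U$ on the bottom face, and $0$ on the sides. We define
\[
a_{L,h}(w)=L^{1-N}\CC(B,f),\qquad \bar a_{L,h}(n)=\frac14\int_0^4a_{L,h}(w_{n,t})\,dt .
\]

\begin{lemma}\label{lem:adapter}
For every $\e>0$ there are $L$ and $h$ such that $\bar a_{L,h}(n)\leq\e$ for all unit vectors $n$.
\end{lemma}

\begin{proof}
We first find, for a fixed $n$, numbers $L\in\N$ and $h\in4\N$ with $\bar a_{L,h}(n)<\e/2$.

Suppose that $n\neq\pm e_N$. With an orthonormal basis $(e_i')$ of $\{n,e_N\}^\perp$, set
\[
P=\{0<n\cdot x<1,\ -1<x_N<0,\ 0<e_i'\cdot x<1\},\qquad\Phi=\min\{n\cdot x,\ 1-n\cdot x,\ 1+x_N\}.
\]
Then \eqref{eq:generic} holds. Let $R\in4\N$. The datum $w_R$ equals $w_U$ on the bottom of $RP$ and on the two faces orthogonal to $n$. It agrees on opposite faces orthogonal to $e_i'$, and it equals $w_{n,0}$ on the top. The integral on the right of \eqref{eq:walls} vanishes, since only the top contributes and $j(n\cdot x)$ is integrated there over full periods. So we can fix $h=R$ such that $\CC(RP,w_R)$ is at most $\e/4$ times the area of the top. Horizontal translates of $RP$ tile the slab $\{-h<x_N<0\}$ with matching data, and a horizontal shift produces any phase $t$. We use the translates that lie in $B$ and put $w=0$ in the rest of $B$. This gives $a_{L,h}(w_{n,t})\leq\e/4+O(1/L)$, uniformly in $t$.

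Since $w_{-n,-t}=w_{n,t}$, it remains to treat $n=e_N$. For $0\leq t<4$ and $h\in4\N$, let $\lambda=1+t/h$ and
\[
\rho=S(\lambda(x_N+h)),\qquad b=\lambda^{-1}T(\lambda(x_N+h))\,e_N .
\]
Then $\Div b=\rho$. By \eqref{eq:j}, and since $T^2$ has mean $\frac13$, the energy per unit area is
\[
-j(t)+\int_0^{h+t}\big[(\lambda^{-3}-1)T^2-(\lambda^{-1}-1)\big]=-j(t)+O(1/h).
\]
The mismatch with the datum adds $O(1/h+h/L)$, and $j$ has mean zero. So it suffices to take $h$ large and then $L$ large.

Finally, $\bar a_{L,h}$ is continuous in $n$, because $\CC$ is Lipschitz in the datum. Hence finitely many pairs $(L_i,h_i)$ serve the whole sphere. By subdividing $B$, and by adding flat layers at the bottom, we get
\[
\bar a_{kL,h}\leq\bar a_{L,h}\qquad\text{and}\qquad\bar a_{L,h+4k}\leq\bar a_{L,h}+Ck/L\qquad(k\in\N).
\]
We take $h=\max h_i$ and let $L$ be a large common multiple of the $L_i$.
\end{proof}

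We can now give a nearly optimal boundary layer a standard base.

\begin{prop}\label{prop:tile}
For every $\e>0$ there is a box $D=(0,\ell)^{N-1}\times(0,\ell')$ with $\CC(D,f)\leq(\sigma+\e)\ell^{N-1}$, where $f=w_U$ on the bottom face and $f=0$ on the other faces.
\end{prop}

\begin{proof}
Let $\e<\frac1{10}$. Take $L$ and $h$ from Lemma~\ref{lem:adapter}, and take a sequence as in Definition~\ref{def:sigma} with $\mu(RQ)\leq(\sigma+\e)R^{N-1}$. We drop the index $k$ and write $a(x)=a_{L,h}(w(x+\cdot))$.

\textbf{Step 1: averages.} By \eqref{eq:mulow}, the Cauchy-Schwarz inequality on $Z$, and the convergence of $|\rho|(R\,\cdot)$,
\begin{equation}\label{eq:small}
\int_{RQ}(r^2-1)_+=O(R^{N-1}),\qquad\int_{RQ^+}|w|=o(R^N).
\end{equation}
We have $|J|\leq C(1+|H|)$, and $|a(x)|$ is bounded by a constant times one plus the mean of $r$ over the top of $x+B$. By \eqref{eq:elliptic} and \eqref{eq:small}, $J(R\,\cdot)$ and $a(R\,\cdot)$ are bounded in $L^2_{\rm loc}(Q)$. We claim that
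\begin{equation}\label{eq:averages}
J(R\,\cdot)\rightharpoonup0\ \text{ in }L^2_{\rm loc}(Q),\qquad\frac1{|RQ'|}\int_{RQ'}a\leq\e+o(1),
\end{equation}
the latter uniformly over cubes $Q'$ of a fixed size in a compact subset of $Q^-$.

Fix $K\geq1$ and $\delta>0$. By the $L^2$ bounds, the means of $J$ and $a$ over a dilated cube $RQ'$ change by $o(1)$ if we first average over the balls $B_K(x)$. For the same reason we may discard a set of centres $x$ of volume $o(R^N)$. By Corollary~\ref{cor:bad} we may thus assume that $x$ is $(K+L\sqrt N,\delta)$-good. In $RQ^-$, and for small $\delta$, we may also assume that the comparison state $\bar w$ is lamellar. Replacing $w$ by $\bar w$ changes both averages over $B_K(x)$ by $O(\delta)$; for $a$ we use the Lipschitz property of $\CC$ and Fubini's theorem.

In the empty state $J=0$. In a lamellar state, $J$ and $a$ are bounded $4$-periodic functions of $n\cdot x$, with means $0$ and $\bar a_{L,h}(n)\leq\e$. Their averages over $B_K(x)$ are within $O(1/K)$ of these means. Letting $R\to\infty$, $\delta\to0$ and $K\to\infty$ in this order proves \eqref{eq:averages}.

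\textbf{Step 2: a random cut.} Let $\ell=L\lfloor(1-4\e)R/L\rfloor$ and
\[
D_\xi=\xi+(-\ell/2,\ell/2)^{N-1}\times(-2\e R,2\e R),\qquad\xi\in(-\e R,\e R)^N .
\]
Divide the bottom of $D_\xi$ into $(\ell/L)^{N-1}$ cubes of side $L$, with lowest corners $\xi+x_i$, and attach the boxes $\xi+x_i+B$ underneath. The result is a translate of a box $D$ with $\ell'=4\e R+h$. Using $w$ itself on $D_\xi$, we get for almost every $\xi$
\[
\CC(D,f)\leq\ee(D_\xi)+C_1\int_{\text{top and sides of }D_\xi}|w|+L^{N-1}\sum_ia(\xi+x_i).
\]

We average this over $\xi$. The average $\chi$ of $\one_{D_\xi}$ is a product of trapezoidal functions. The functions $\chi(R\,\cdot)$ are supported in a fixed compact subset of $Q$ and converge in $H^1$. By \eqref{eq:averages} the first term therefore has average
\[
\int\chi\,d\ee=\int\chi\,d\mu+\int J\cdot\nabla\chi\leq(\sigma+\e+o(1))R^{N-1}.
\]
By \eqref{eq:small}, the top contributes $o(R^{N-1})$ on average, and the sides at most $(C\e+o(1))R^{N-1}$. By \eqref{eq:averages}, the last term contributes at most $(\e+o(1))R^{N-1}$. So $\CC(D,f)\leq(\sigma+C\e)\ell^{N-1}$ for large $R$, with $C$ independent of $\e$.
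\end{proof}

\subsection{Construction of macrodomains}

\begin{proof}[Proof of Theorem~\ref{th:upper}]
By Theorem~\ref{th:lower} we only need an upper bound on the energy. By a diagonal argument we may allow errors that tend to zero with a parameter $\e$.

Choose a bounded polyhedral set $A'$ with $|A'|<|A|$, $|A\triangle A'|<\e$ and $\Per(A')\leq\Per(A)+\e$; see \cite[Chapter 13]{Mag}. In $A'$ choose finitely many disjoint boxes, each labelled with an index $i$, such that:
\begin{itemize}
\item the union of the boxes with label $i$ differs from $A_i$ by a volume $O(\e)$;
\item a box with label $i$ has two faces on which $n_i\cdot x$ is a rational constant;
\item each box is so thin that, outside a fraction $\e$ of its volume, the nearest boundary point lies on one of these two faces.
\end{itemize}
Divide the rest of $A'$ into convex polytopes. Let $z$ be a common denominator of the rational constants, and let $R=4z\lfloor R_k/4z\rfloor$.

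Fill every piece of $RA'$ with the pair that Proposition~\ref{prop:walls} provides for the distance to its boundary, as in \eqref{eq:brick}. In a box with label $i$, the function $S(\Phi_R)$ equals $S(n_i\cdot x)$ outside a fraction $\e$ of the volume. Next place disjoint copies of the box of Proposition~\ref{prop:tile} outside $RA'$, with their bottoms on the faces of $RA'$, and fill them almost optimally. They can be arranged to cover all of $\partial(RA')$ except for an area $o(R^{N-1})$. Put $w=0$ everywhere else. Then
\[
\G(w;\R^N)\leq(\sigma+\e)\Per(A')R^{N-1}+o(R^{N-1}).
\]

Lemma~\ref{lem:repair} turns $w$ into a configuration with the same energy bound, and changes $\rho$ only on a volume $O(R^{N-1})$. The new macrodomain has volume $(|A'|+o(1))R^N$. Its U- and V-masses therefore fall short of $\frac12|A|R_k^N$ by positive amounts $m_u,m_v\leq\e R^N$, with $|m_u-m_v|=O(R^{N-2})$.

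To restore the mass, add a nearly cubical box $(0,\ell)^{N-1}\times(0,4i)$, $i\in\N$, of volume $2\min\{m_u,m_v\}$, in which $\rho=S(x_N)$. The field $T(x_N)e_N$, extended by zero, has divergence $\rho$. So this box has excess energy at most $C\ell^{N-1}\leq C\e^{(N-1)/N}R^{N-1}$. The remaining deficit is supplied by $O(R^{N-2})$ balls of radius at most one, each of bounded energy. All these pieces are bounded, and their interactions become negligible when they are placed far enough apart. The resulting neutral configuration has the required properties, up to errors that vanish with $\e$.
\end{proof}

\section{Global minimisers}

A sequence in $K_1$ with masses $M_k\to\infty$ is called \emph{almost minimising} if $F_1(u_k,v_k)\leq E(M_k)+o(I(M_k))$. Every sequence of minimisers with $M_k\to\infty$ is of this kind.

\subsection{The shape of the macrodomain}

\begin{theorem}\label{th:ball}
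The constant $\sigma$ is positive, and the expansion \eqref{eq:expansion} holds. For every almost minimising sequence there are balls $B^k$ of volume $2M_k$ such that
\[
|\Omega_k\triangle B^k|=o(M_k).
\]
Moreover, for all $K,\delta>0$ the bad points fill a volume $O(I(M_k))$.
\end{theorem}

\begin{proof}
Let $M_k\to\infty$ and $R_k=(2M_k)^{1/N}$, and let $A$ be a ball of volume one. Theorem~\ref{th:upper} gives the upper bound in \eqref{eq:expansion}. Applying Lemma~\ref{lem:cubes} to the same sequence gives $\Per(A)\leq C\sigma\Per(A)$, so $\sigma>0$.

Now take an almost minimising sequence. The statement on bad points follows from Corollary~\ref{cor:bad}. The sets $\hat\Omega_k/R_k$ have bounded perimeter, and their volumes tend to one. Order the unit lattice cubes by decreasing volume of their intersection with $\hat\Omega_k/R_k$. By the relative isoperimetric inequality, the cubes after the first $i$ contain a total volume $O(i^{-1/N})$, uniformly in $k$. Pass to a subsequence, and group together the cubes that stay at a bounded distance from each other. We obtain at most countably many sequences $x_k^i$, with $|x_k^i-x_k^{i'}|\to\infty$ for $i\neq i'$, such that
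\[
\Omega_k/R_k-x_k^i\to A^i\ \text{ in }L^1_{\rm loc},\qquad\sum_i|A^i|=1 .
\]
Applying Theorem~\ref{th:lower} in large disjoint balls gives
\[
\liminf_kR_k^{1-N}\E(\rho_k)\geq\sigma\sum_i\Per(A^i)\geq\sigma\Per(A)\sum_i|A^i|^{(N-1)/N}\geq\sigma\Per(A).
\]
This proves \eqref{eq:expansion}, and equality must hold throughout. So exactly one $A^i$ has positive volume, and it is a ball. No volume is lost, and hence the convergence holds in $L^1(\R^N)$. As the argument applies to every subsequence, the theorem follows.
\end{proof}

\subsection{The anchoring transition}

For fixed $d_{uv}$ and $M$, the value $E(M)$ is an infimum of nondecreasing affine functions of $(d_{u0},d_{v0})$. By \eqref{eq:expansion}, $\sigma$ is concave and nondecreasing in these variables. For fixed $d_{uv}$ and $d_{v0}$, let $d_*$ be the infimum of the admissible values of $d_{u0}$ for which $\sigma=d_{v0}$.

\begin{theorem}\label{th:anchoring}
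The threshold $d_*$ satisfies \eqref{eq:threshold}. Along every almost minimising sequence the following holds.
\begin{enumerate}
\item If $d_{u0}>d_*$, then $\sigma=d_{v0}$, $\HH(S_{u0})=o(I(M))$ and $\HH(S_{v0})=(1+o(1))I(M)$. For all $K,\delta>0$, and all $x$ outside a set of volume $o(I(M))$, the field $p$ is uniformly within $\delta$ of a planar field on $B_K(x)$.
\item If $d_{u0}<d_*$, then $\sigma<d_{v0}$ and $\liminf\HH(S_{u0})/I(M)\geq(d_{v0}-\sigma)/(2c_v)>0$.
\end{enumerate}
The same statements hold with U and V interchanged.
\end{theorem}

A boundary layer of unit thickness has volume of order $I(M)$. Part 1 therefore says that the structure remains one-dimensional across most of the homopolymer interface. In other words, the layers are parallel to it.

\begin{proof}
Comparing the three types of interface and using Lemma~\ref{lem:identity}, we find for every neutral configuration
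\begin{equation}\label{eq:split}
\E=\mu'(\R^N)+d_{v0}\Per(\Omega)-2c_v\HH(S_{u0}).
\end{equation}

The lower bound in \eqref{eq:threshold} follows from Lemma~\ref{lem:explicit}. For the upper bound let $\lambda=\min\{d_{v0},\frac16\}$. Since $2c_v=d_{uv}+d_{v0}-d_{u0}$, it suffices to show that $\E\geq d_{v0}I(M)$ whenever $2c_v\leq\frac23\lambda$. With $\theta=(1-r)_+$, consider the integrable function
\[
f=d_{v0}\one_\Omega+\lambda(1-\theta)^3\one_Z .
\]
The coarea formula and the isoperimetric inequality give
\[
d_{v0}I(M)\leq|Df|(\R^N)=\int_{S_{u0}\cup S_{v0}}\big(d_{v0}-\lambda(1-\theta)^3\big)\,d\HH+3\lambda\int_{Z\cap\{r<1\}}r^2|\nabla r| .
\]
On $Z\cap\{0<r<1\}$ we have $|\nabla r|^2=\tau^2+|\zeta|^2$, and so
\[
\tfrac13q+\tfrac59r^2\geq r^2\big(\tfrac14|\nabla r|^2+\tfrac59\big)\geq\tfrac{\sqrt5}3r^2|\nabla r|\geq3\lambda r^2|\nabla r| .
\]
On $S_{u0}$ the density of $\mu'$ is at least $\frac43(1-|X|)\geq\frac43\theta^2$, and
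\[
\tfrac43\theta^2+\lambda(1-\theta)^3\geq\tfrac43\theta^2-3\lambda\theta+\lambda\geq\lambda-\tfrac{27}{16}\lambda^2\geq\tfrac23\lambda\geq2c_v .
\]
By \eqref{eq:mulow} and \eqref{eq:split}, these estimates give $\E\geq|Df|(\R^N)\geq d_{v0}I(M)$.

1. Choose $d'\in(d_*,d_{u0})$. By monotonicity, $\sigma=d_{v0}$ for both values $d'$ and $d_{u0}$ of the U-0 tension. Applying \eqref{eq:expansion} with $d'$ gives
\[
\E-(d_{u0}-d')\HH(S_{u0})\geq(d_{v0}-o(1))I(M),
\]
so $\HH(S_{u0})=o(I(M))$. Since $\Per(\Omega)\geq I(M)$, the identity \eqref{eq:split} now yields $\Per(\Omega)=(1+o(1))I(M)$ and $\mu'(\R^N)=o(I(M))$. By part 1 of Lemma~\ref{lem:rigid} there are $K',\delta'>0$ such that $\mu'(B_{K'}(x))\geq\delta'$ whenever $p$ is not within $\delta$ of a planar field on $B_K(x)$. Such points fill a volume $o(I(M))$.

2. Here $\sigma<d_{v0}$ by the definition of $d_*$, and $c_v>0$ by \eqref{eq:threshold}. From \eqref{eq:split} we get $2c_v\HH(S_{u0})\geq d_{v0}I(M)-\E$, which proves the claim.
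\end{proof}

\begin{corol}\label{cor:onion}
Suppose that $\sigma<\min\{d_{u0},d_{v0}\}$, as is the case when $|d_{u0}-d_{v0}|<48\pi^{-5}d_{uv}$. Then along every almost minimising sequence both $S_{u0}$ and $S_{v0}$ eventually have area at least $cI(M)$. For large $M$, every spherically symmetric $(u,v)\in K_1$ of mass $M$ satisfies $F_1(u,v)\geq E(M)+cI(M)$.
\end{corol}

\begin{proof}
The sufficient condition comes from Lemma~\ref{lem:explicit}. The first claim follows from \eqref{eq:split} and its counterpart for V, as in part 2 above. A spherically symmetric neutral configuration has an outermost interface. This is a sphere of area at least $I(M)$, and $p=0$ on it by Newton's theorem. By \eqref{eq:mulow}, $\E\geq\min\{d_{u0},d_{v0}\}I(M)$. Comparison with \eqref{eq:expansion} finishes the proof.
\end{proof}

\section{Discussion and conclusions}

For $N\geq3$ and positive surface tensions, the results above answer the questions of \cite{vGP} on the shape of macrodomains in the limit of large mass. Optimal macrodomains are asymptotically balls, filled with locally flat lamellae of the one-dimensional optimal width. Any other shape is penalised by $\sigma$ times its excess perimeter, and chevrons and grain boundaries carry no penalty of that order. Within this model, elongated particles can be global minimisers only as an effect of finite size.

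The question of alignment is answered in part. Parallel alignment holds for a sufficiently selective homopolymer and is not optimal for a nearly neutral one. In the second case we have determined neither the value of $\sigma$ nor the optimal boundary layer. In particular we do not claim that the lamellae meet the interface orthogonally. The interior texture of exact minimisers is selected at an order below $M^{(N-1)/N}$ and is not visible in \eqref{eq:Gamma}.

The assumption $N\geq3$ is essential to our argument, because the singular curves of a focal conic domain must have codimension at least two. Planar models of layered media have a positive wall energy \cite{JK}. We therefore expect shape and orientation to remain coupled when $N=2$, but we do not prove this.

\appendix
\section{Focal conic domains}\label{app}

In this appendix we prove Lemma~\ref{lem:focal}. Write $x=(x_1,x'',z)\in\R\times\R^{N-2}\times\R$, and let $x_2$ be the first component of $x''$. Near an interior point of a wall, and in suitable Euclidean coordinates, $\Phi$ is a constant minus
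\[
\Phi_0(x)=x_1\cos\theta+|z|\sin\theta,\qquad0<\theta\leq\pi/2 .
\]
We make a hole in the wall $\Pi=\{z=0\}$ in the shape of the ellipsoid
\[
D=\{y\in\Pi:\ y_1^2\sin^2\theta+|y''|^2<1\}.
\]
Constants may depend on $\theta$.

\medskip\noindent\textbf{Step 1: one hole.}
The convex function $y\mapsto y_1\cos\theta+|x-y|$ on $\Pi$ has minimum $\Phi_0(x)$, attained only at $y(x)=(x_1-|z|\cot\theta,x'',0)$. Define
\[
\Phi_1(x)=\min_{y\in\Pi\setminus D}\big(y_1\cos\theta+|x-y|\big),\qquad\mathcal T=\{x:y(x)\in D\}.
\]
The set $\mathcal T$ consists of two half-infinite round cylinders of radius one, with axes $n_\pm=(\cos\theta,0,\pm\sin\theta)$. We have $0\leq\Phi_1-\Phi_0\leq C$, and $\Phi_1=\Phi_0$ outside $\mathcal T$. For $x\in\mathcal T$, convexity shows that all minimisers lie on the relative boundary $\partial D$.

Let $x\in\mathcal T$ and $\lambda=\Phi_1(x)$. For $y\in\partial D$,
\[
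|x-y|^2-(\lambda-y_1\cos\theta)^2=|x|^2-\lambda^2+1-2(x_1-\lambda\cos\theta)y_1-2x''\cdot y'' .
\]
The left-hand side is the product of $y_1\cos\theta+|x-y|-\lambda\geq0$ and a factor that equals $2|x-y|>0$ at a minimiser. So each minimiser is a zero, and a local minimum on $\partial D$, of the affine function on the right. Since $N\geq3$, the ellipsoid $\partial D$ has dimension at least one, and a nonconstant affine function has exactly one local minimum on it. The minimiser is therefore unique unless the affine function vanishes identically. That happens only if $x$ lies on the curve
\[
\Gamma=\{(\lambda\cos\theta,0,z):\ \lambda\in\R,\ z^2=\lambda^2\sin^2\theta-1\},
\]
which is the focal hyperbola, or a line if $\theta=\pi/2$.

Off the closed set $(\Pi\setminus D)\cup\Gamma$, the minimiser $y$ is thus unique and different from $x$. It follows that $\Phi_1$ is $C^1$ there, with $\nabla\Phi_1=(x-y)/|x-y|$. Note that $\HH(\Gamma)=0$. On the two halves of $\overline{\mathcal T}$, as $\xi=\Phi_0(x)\to\infty$,
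\begin{equation}\label{eq:decay}
\Phi_1-\Phi_0=|x-y|-n_\pm\cdot(x-y)=O(1/\xi),\qquad\nabla\Phi_1=n_\pm+O(1/\xi).
\end{equation}

\medskip\noindent\textbf{Step 2: truncation.}
For small $\delta>0$ let $L=\delta^{-3}$ and
\[
\Theta=L+(\Phi_0-L)\cos\delta+x_2\sin\delta,\qquad\Phi_2=\max\{\Phi_0,\min\{\Phi_1,\Theta\}\}.
\]
Then $|\nabla\Phi_2|=1$ almost everywhere, and $\Phi_2=\Phi_0$ outside $\mathcal T$. In $\overline{\mathcal T}$ we have $|x_2|\leq1$ and
\[
\Theta-\Phi_0=(L-\xi)(1-\cos\delta)+x_2\sin\delta,\qquad1-\cos\delta\geq\delta^2/4 .
\]
For $\xi>L+8/\delta$ this is negative, so $\Phi_2=\Phi_0$. For $\xi\leq L/2$ it is at least $1/(8\delta)-\delta$, and for $L/2\leq\xi<L-8/\delta$ it exceeds $\delta$. In both of these ranges $\Theta>\Phi_1$, by \eqref{eq:decay} and the boundedness of $\Phi_1-\Phi_0$. So $\Phi_2=\Phi_1$ there.

There remain two convex pieces of $\overline{\mathcal T}$, of length $16/\delta$. In each of them the gradients of $\Phi_0$, $\Phi_1$ and $\Theta$ differ by $O(\delta)$, and $\nabla\Phi_2$ can jump only on $\{\Theta=\Phi_0\}\cup\{\Theta=\Phi_1\}$. For $i=0,1$, \eqref{eq:decay} gives $\partial_2(\Theta-\Phi_i)\geq\delta/2$ and $|\nabla(\Theta-\Phi_i)|\leq2\delta$. So these two sets are graphs of bounded slope over $\{x_2=0\}$, and their area is $O(1/\delta)$.

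In summary, $\Phi_2=\Phi_0$ outside a bounded part of $\mathcal T$, and
\begin{equation}\label{eq:onehole}
\int_{\mathcal J_{\nabla\Phi_2}\setminus(\Pi\setminus D)}|\nabla\Phi_2^+-\nabla\Phi_2^-|^2\,d\HH\leq C\delta .
\end{equation}

\medskip\noindent\textbf{Step 3: many holes.}
The set $W\cap P$ consists of finitely many relatively open flat walls and a null set. Fix $\delta$. In each wall choose a compact subset that omits an area less than $\delta$. These subsets have disjoint neighbourhoods, compactly contained in $P$ and of total volume less than $\e/2$, in which $\Phi$ has the form considered above.

By Vitali's theorem we can cover each compact subset, up to an area $\delta$, by finitely many disjoint homothetic copies of the corresponding $\overline D$, all as small as we like. At each copy we replace $\Phi_0$ by the correspondingly translated and rescaled $\Phi_2$. Tubes over disjoint ellipsoids in the same wall are disjoint, and for small copies the modified regions stay inside the chosen neighbourhoods. This defines a Lipschitz function $\tilde\Phi$ with $|\nabla\tilde\Phi|=1$ almost everywhere.

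The function $\tilde\Phi$ is semialgebraic, and hence so is its gradient. The restrictions of a semialgebraic function to lines parallel to the axes have a uniformly bounded number of intervals of monotonicity \cite[Chapter 3]{vdD}. As $\nabla\tilde\Phi$ is bounded, it belongs to $BV_{\rm loc}$. The uncovered part of the walls has area $O(\delta)$, and the jumps there are at most $2$. The left-hand side of \eqref{eq:onehole} scales like the area of the hole. The integral of the squared jumps over $\overline P$ is therefore $O(\delta)$, and Lemma~\ref{lem:focal} follows on taking $\delta$ small. \qed

\begin{thebibliography}{ACO09}

\bibitem[ACO09]{ACO} G.~Alberti, R.~Choksi and F.~Otto. Uniform energy distribution for an isoperimetric problem with long-range interactions. \emph{J. Amer. Math. Soc.} 22 (2009), 569--605.

\bibitem[AFP00]{AFP} L.~Ambrosio, N.~Fusco and D.~Pallara. \emph{Functions of Bounded Variation and Free Discontinuity Problems}. Oxford University Press, 2000.

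\bibitem[BK16]{BK} M.~Bonacini and H.~Kn\"upfer. Ground states of a ternary system including attractive and repulsive Coulomb-type interactions. \emph{Calc. Var. Partial Differential Equations} 55 (2016).

\bibitem[CR05]{CR} R.~Choksi and X.~Ren. Diblock copolymer/homopolymer blends: derivation of a density functional theory. \emph{Physica D} 203 (2005), 100--119.

\bibitem[Dri98]{vdD} L.~van den Dries. \emph{Tame Topology and O-minimal Structures}. Cambridge University Press, 1998.

\bibitem[DSX24]{DSX} Q.~Du, J.~M.~Scott and Z.~Xu. Ohta-Kawasaki energy for amphiphiles: asymptotics and phase-field simulations. arXiv:2401.05679.

\bibitem[FD91]{FD} J.-B.~Fournier and G.~Durand. Focal conic faceting in smectic-A liquid crystals. \emph{J. Phys. II France} 1 (1991), 845--870.

\bibitem[FM92]{FM} I.~Fonseca and S.~M\"uller. Quasi-convex integrands and lower semicontinuity in $L^1$. \emph{SIAM J. Math. Anal.} 23 (1992), 1081--1098.

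\bibitem[GP08]{vGP} Y.~van Gennip and M.~A.~Peletier. Copolymer-homopolymer blends: global energy minimisation and global energy bounds. \emph{Calc. Var. Partial Differential Equations} 33 (2008), 75--111. arXiv:0704.3222.

\bibitem[J$^+$13]{Jang} S.~G.~Jang et al. Striped, ellipsoidal particles by controlled assembly of diblock copolymers. \emph{J. Am. Chem. Soc.} 135 (2013).

\bibitem[JK00]{JK} W.~Jin and R.~V.~Kohn. Singular perturbation and the energy of folds. \emph{J. Nonlinear Sci.} 10 (2000), 355--390.

\bibitem[KL00]{KL} M.~Kl\'eman and O.~D.~Lavrentovich. Grain boundaries and the law of corresponding cones in smectics. \emph{Eur. Phys. J. E} 2 (2000), 47--57.

\bibitem[Mag12]{Mag} F.~Maggi. \emph{Sets of Finite Perimeter and Geometric Variational Problems}. Cambridge University Press, 2012.

\bibitem[OK86]{OK} T.~Ohta and K.~Kawasaki. Equilibrium morphology of block copolymer melts. \emph{Macromolecules} 19 (1986), 2621--2632.

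\bibitem[Pol18]{Pol} A.~Poliakovsky. Jump detection in Besov spaces via a new BBM formula. Applications to Aviles-Giga-type functionals. \emph{Commun. Contemp. Math.} 20 (2018).

\bibitem[Reg26a]{Reg1} D.~Reggiani. Global minimality of lamellae for isotropic Ohta-Kawasaki and Yukawa energies. arXiv:2610.08485.

\bibitem[Reg26b]{Reg2} D.~Reggiani. A calibration approach to lamellar minimizers of the Ohta-Kawasaki and Yukawa energies. arXiv:2612.39434.

\bibitem[Tro87]{Tro} G.~M.~Troianiello. \emph{Elliptic Differential Equations and Obstacle Problems}. Plenum Press, 1987.

\end{thebibliography}
\end{document}
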